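# Phase Shift Design for RIS-Assisted Cell-Free Massive MIMO: Half of the Optimal Capacity Is Attainable in Polynomial Time, and More Is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choosing the phase shifts of a reconfigurable intelligent surface (RIS) to maximize the capacity of a multi-user channel is a non-convex problem, usually treated by local search. This paper determines exactly what fraction of the global optimum an efficient algorithm can guarantee. For the coherent uplink of an RIS-assisted Cell-Free Massive MIMO system, we construct a concave relaxation and a rounding rule that attains at least one half of the optimal ergodic sum capacity. The guarantee holds for all numbers of access points, users and RIS elements, all spatial correlation matrices, and every signal-to-noise ratio, with no additive loss. It extends to the whole capacity region. Conversely, any larger fraction is NP-hard to guarantee, even with a constant factor of extra transmit power. In the downlink, the threshold is again one half up to a constant number of nats per user, whereas every purely multiplicative guarantee is NP-hard.

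## I. Introduction

In Cell-Free Massive multiple-input multiple-output (MIMO), many distributed access points (APs) jointly serve the users. An RIS adds controllable propagation paths, which matter most when the direct links are blocked. One configuration of the surface must then suit all users, all APs and, if it is chosen from channel statistics, all fading states.

Van Chien *et al.* [1] analyzed this system over spatially correlated Rayleigh channels. They showed that equal phase shifts minimize the channel estimation error when the direct links are negligible and all covariance matrices are proportional to one isotropic-scattering matrix. They left open the design of phase shifts that maximize throughput, and the case of users with different covariance structures.

The same difficulty runs through the RIS literature. Alternating optimization and gradient methods are available for known channels [2], [3] and for statistical channel knowledge [4], [5], but they do not bound the loss relative to the global optimum. Guarantees exist for maximizing received power: semidefinite relaxation gives the ratio $\pi/4$ [6], [7], which is optimal [8], and constant ratios are known for one link with discrete phases [9]. Received power is, however, a poor surrogate for capacity (Section V). Sums of logarithms of quadratic forms can be approximated on the Euclidean sphere [10], which covers neither determinants nor unit-modulus constraints. It was recently shown that the optimal configuration has no general closed form [11].

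To our knowledge, no constant fraction of the optimal multi-stream capacity was known to be attainable in polynomial time. The contributions of this paper are as follows:

- We give a concave program whose value lies between the optimal uplink capacity and twice that capacity, for every fading law with finite second moments.
- We round its solution to phase shifts that attain half of the value of the program. This yields a polynomial-time $(1/2-\epsilon)$-approximation for every weighted sum rate.
- We prove that the ratio $1/2+\epsilon$ is NP-hard, both for known channels and in the correlated Rayleigh model of [1].
- We determine the corresponding limits for the downlink sum capacity.

The relaxation uses Gurvits' capacity of a positive operator [12]. The rounding adapts the random phase twist of Haagerup [13] and Naor, Regev and Vidick [14], and its analysis follows the extrapolation idea of Maurey and Pisier (see [15]). The hardness proof builds on the Clifford-matrix reduction of Briët, Regev and Saket [8]. References [8], [13] and [14] concern norms and bilinear forms. The main new step here is an exact factor-two inequality for the log-determinant, which is not homogeneous and mixes streams of very different strengths. We also show how to realize general matrix-valued linear maps by rank-one RIS elements.

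Section II presents the model and the relaxation. Sections III and IV treat the uplink and the downlink. Section V gives examples, and Section VI concludes.

*Notation:* Rates are in nats, $j^2=-1$, and $\mathbb T$ is the unit circle. The singular values $\sigma_i(\cdot)$ are in decreasing order. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$. We write $\ln^+=\max(\ln,0)$ and
$$f(U)=\ln\det(I+UU^H).$$
The *dilation* of $U$ is the Hermitian matrix $\begin{bmatrix}0&U\\U^H&0\end{bmatrix}$. The term "poly" denotes a polynomial in the input length and $1/\epsilon$.

## II. System Model, Design Problem, and Concave Relaxation

### A. Channel Model

There are $M$ single-antenna APs, $K$ single-antenna users and $N$ RIS elements. As in [1], the aggregated channel from user $k$ to AP $m$ is
$$u_{mk}=g_{mk}+h_m^H\operatorname{diag}(\phi_1,\dots,\phi_N)z_k,\qquad \phi_n\in\mathbb T.$$
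The *correlated Rayleigh model* has independent links
$$g_{mk}\sim\mathcal{CN}(0,\beta_{mk}),\quad h_m\sim\mathcal{CN}(0,R_m),\quad z_k\sim\mathcal{CN}(0,\widetilde R_k),\tag{1}$$
with arbitrary covariance matrices. With $\phi_0=1$, the channel matrix is
$$U(\phi)=\sum_{n=0}^N\phi_nA_n,\qquad [A_0]_{mk}=g_{mk},\quad [A_n]_{mk}=h_{mn}^*z_{kn}.\tag{2}$$

We call $A=(A_0,\dots,A_N)$ the *state*. Except for computational statements, we allow any law of $A$ with $\mathbb E\sum_n\|A_n\|_F^2<\infty$ and any ranks of the $A_n$. This covers known channels, Rician fading, multi-antenna APs and parallel subcarriers.

### B. Phase Shift Design Problem

The uplink powers are absorbed into the channels, and the noise has unit variance. The central processor knows $U(\phi)$ and decodes jointly. The users and the RIS controller know only the law of $A$. The ergodic sum capacity and its optimum are
$$C(\phi)=\mathbb E\{f(U(\phi))\},\qquad C^\star=\max_{\phi\in\mathbb T^{N+1}}C(\phi).\tag{3}$$
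Letting $\phi_0$ vary is harmless, since the RIS can apply $\phi_n/\phi_0$.

**Remark 1.** The objective (3) is the Shannon capacity with receiver channel knowledge. It differs from the maximum-ratio lower bound of [1], and it does not model pilot overhead.

### C. Concave Relaxation

Let $\mathcal X$ be the set of positive semidefinite matrices of order $N+1$ with unit diagonal. For $X\in\mathcal X$, let $\xi\sim\mathcal{CN}(0,X)$. For a state $A$ and a block-diagonal matrix $D=\operatorname{diag}(P,Q)\succ0$, with blocks of orders $M$ and $K$, define
$$\mathcal E_A(X,D)=\mathbb E_\xi\|P^{1/2}U(\xi)Q^{1/2}\|_F^2.$$
This is linear in $X$. It is unchanged if $\xi$ is replaced by any random vector with $\mathbb E\{\xi\xi^H\}=X$. Put
$$F_A(X)=\min_D\Big[\mathcal E_A(X,D)+\tfrac12\operatorname{tr}(D^2-I)-\ln\det D\Big].\tag{4}$$
The relaxation is
$$F^\star=\max_{X\in\mathcal X}F(X),\qquad F(X)=\mathbb E\{F_A(X)\}.\tag{5}$$

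Let $\eta_X(S)=\mathbb E_\xi\{\widehat U S\widehat U\}$, where $\widehat U$ is the dilation of $U(\xi)$. The capacity of a completely positive map $\mathcal T$ is $\operatorname{cap}(\mathcal T)=\inf_{S\succ0}\det\mathcal T(S)/\det S$.

**Lemma 1.**

(a) The minimizer $D=D_A(X)$ in (4) is the unique positive definite block-diagonal solution of $D^{-1}=D+\eta_X(D)$. It satisfies $D\preceq I$ and
$$\mathcal E_A(X,D)=\tfrac12\operatorname{tr}(I-D^2),\qquad F_A(X)=-\ln\det D=\tfrac12\ln\operatorname{cap}(\mathrm{id}+\eta_X).$$

(b) $F$ is continuous and concave. Its derivative at $X$ in the direction $X'-X$, for $X'\in\mathcal X$, is $\mathbb E\{\mathcal E_A(X'-X,D_A(X))\}$.

(c) $F(\phi\phi^H)=C(\phi)$ for $\phi\in\mathbb T^{N+1}$. Hence $C^\star\le F^\star$.

*Proof:* See Appendix B. ∎

Let $\Delta(X)\ge0$ be the maximum over $X'\in\mathcal X$ of the derivative in (b). Then $F^\star\le F(X)+\Delta(X)$, and $\Delta$ vanishes at every maximizer of (5).

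## III. Uplink Phase Shift Design and Performance Analysis

### A. The Rounding Rule

Fix $\theta=3/5$ and define two probability densities on the real line:
$$\omega_0(\tau)=\frac{\sin\pi\theta}{2(1-\theta)(\cosh\pi\tau-\cos\pi\theta)},\qquad \omega_1(\tau)=\frac{\sin\pi\theta}{2\theta(\cosh\pi\tau+\cos\pi\theta)}.$$
Given $X\in\mathcal X$, draw $\xi\sim\mathcal{CN}(0,X)$ and an independent scalar $\tau\sim\omega_0$. Output
$$\psi_n=\exp\Big(j\Big[\arg\xi_n+\frac{\tau}{\theta}\ln|\xi_n|\Big]\Big),\qquad n=0,\dots,N.\tag{6}$$
Ordinary Gaussian randomization corresponds to $\tau=0$. The second term in (6) converts the discarded amplitudes into phases.

**Theorem 1.** For every fading law and every $X\in\mathcal X$,
$$\mathbb E\{C(\psi)\}\ge\tfrac12F(X)-\tfrac34\Delta(X).$$
In particular, if $X$ solves (5), then
$$\tfrac12F^\star\le\mathbb E\{C(\psi)\}\le C^\star\le F^\star.$$

*Proof:* See Appendix C. ∎

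Since there is no additive term, the guarantee remains meaningful when most streams are weak. The value $F^\star$ also certifies how far any other design is from the global optimum.

### B. Computational Complexity and the Capacity Region

**Theorem 2.** Suppose the fading law is given, with rational data, either as a finite list of states and probabilities or by the parameters in (1). For every $\epsilon>0$, a randomized algorithm running in time polynomial in the input length and $1/\epsilon$ outputs phase shifts with $\mathbb E\{C(\psi)\}\ge(1/2-\epsilon)C^\star$.

*Proof:* See Appendix D. ∎

Let $\mathcal C(\phi)$ be the ergodic capacity region for the configuration $\phi$. Let $\mathcal C^\star$ be the closed convex hull of the union of these regions.

**Corollary 1.** Theorems 1 and 2 extend to the maximum weighted sum rate over $\mathcal C(\phi)$, for any nonnegative weights. Time sharing among the designs of Theorem 1 for different weights approaches every point of $\frac12\mathcal C^\star$.

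*Proof:* See Appendix D. ∎

### C. Optimality of the Ratio One Half

**Theorem 3.** For every $\nu>0$, it is NP-hard to distinguish the following two cases for a known channel (2) with $M=K$ and no direct links:

- *Yes:* $U(\phi)$ is unitary for some $\phi\in\{\pm1\}^N$.
- *No:* for all $\rho>0$ and all $\phi$ with $|\phi_n|\le1$,
$$f(\sqrt\rho\,U(\phi))\le K\big[\tfrac12\ln(1+2\rho)+2\nu\sqrt\rho\,\big].$$

Consequently, for every $\epsilon>0$, approximating $C^\star$ within the ratio $1/2+\epsilon$ is NP-hard, both for known channels and in the model (1). Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time design guarantees $(1/2+\epsilon)C^\star$ in expectation, even if its transmit powers are multiplied by any fixed factor.

*Proof:* See Appendix E. ∎

Theorems 2 and 3 identify $1/2$ as the approximation threshold. The obstruction is a loss of spatial streams. Even when a one-bit RIS can create $K$ orthogonal streams of equal gain, it is hard to find a configuration with substantially more than $K/2$ useful streams.

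## IV. Downlink Phase Shift Design and Performance Analysis

In the downlink, the APs cooperate under a total power $\rho_d$ in each coherence interval. The APs and the users know $U(\phi)$. By uplink–downlink duality [16], the ergodic sum capacity is
$$C_d(\phi)=\mathbb E\Big\{\max_{p\ge0,\ \sum_kp_k\le\rho_d}f\big(U(\phi)\operatorname{diag}(p)^{1/2}\big)\Big\}.$$
Let $C_d^\star=\max_\phi C_d(\phi)$.

**Theorem 4.** The following hold for known channels and in the model (1), for all constants $\epsilon\in(0,1/2)$ and $c>0$.

(a) The algorithm of Theorem 2, applied with the power $\rho_d/K$ per user, gives
$$\mathbb E\{C_d(\psi)\}\ge(1/2-\epsilon)C_d^\star-\frac{K}{2e}.$$

(b) Computing a number between $(1/2+\epsilon)C_d^\star-cK$ and $C_d^\star$ is NP-hard.

(c) Computing a number between $\epsilon C_d^\star$ and $C_d^\star$ is NP-hard. This remains true under per-AP power constraints.

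*Proof:* See Appendix F. ∎

The difference from the uplink comes from user selection. The downlink can concentrate its power on a small subset of users, and that subset must be chosen jointly with the phase shifts.

## V. Analytical Examples

Common design rules have no constant-factor guarantee, already for $M=K=1$.

*Equal or random phase shifts.* In (1), let $N$ be even, $\beta_{11}=0$, $R_1=\mathbf 1\mathbf 1^T/N$ and $\widetilde R_1=bb^T/N$, where $b$ has alternating signs. Then $u_{11}=\chi\chi'\sum_n\phi_nb_n/N$ with independent $\chi,\chi'\sim\mathcal{CN}(0,1)$. The optimum is the constant $\mathbb E\ln(1+|\chi\chi'|^2)$. Equal phase shifts give zero, and independent uniform ones give at most $1/N$ on average.

*Maximizing the average received power.* Take $N=1$. Let $u_{11}=(1+\phi_1)/a$ with probability $a$, and $u_{11}=1-\phi_1$ otherwise. The power is maximized by $\phi_1=1$, whose capacity $a\ln(1+4/a^2)$ vanishes as $a\to0$. The choice $\phi_1=-1$ gives $(1-a)\ln5$.

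*Local maximization.* Take two equally likely states $u_{11}=(2/a)(1-e^{j(\vartheta\pm a)})$, where $\phi_1=e^{j\vartheta}$. The capacity is even in $\vartheta$. With $\vartheta=as$ and $a\to0$, it converges locally, with its derivatives, to $\frac12\sum_\pm\ln(1+4(s\pm1)^2)$. The second derivative of this limit at $s=0$ is $-24/25$. Thus $\vartheta=0$ is a strict local maximum whose value tends to $\ln5$, while the value at $\vartheta=\pi$ tends to infinity.

## VI. Conclusion

For RIS-assisted uplinks with arbitrary spatial correlation, one half is the exact threshold for the fraction of the optimal capacity that efficient phase shift design can guarantee, unless $\mathrm{NP}=\mathrm{RP}$. It is attained by one concave program and one random rounding step. The downlink has the same threshold up to a constant per user.

The running-time bound relies on the ellipsoid method, so a fast solver for (5) remains to be developed. Extensions to mutual coupling and to joint pilot and phase shift design are also open.

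## Appendix

### A. Useful Lemmas

For weights $x_1\ge x_2\ge\dots\ge0$, let $\mathcal N(Y)=\sum_ix_i\ln\sigma_i^2(Y)$, omitting the terms with $x_i=0$. This is a nonnegative combination of the functions $\ln\|\wedge^iY\|_2$, where $\wedge^i$ is the $i$-th exterior power.

**Lemma 2.** Let $Y(z)$ be a matrix function that is bounded and continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside. Then
$$\mathcal N(Y(\theta))\le(1-\theta)\int\mathcal N(Y(j\tau))\,\omega_0\,d\tau+\theta\int\mathcal N(Y(1+j\tau))\,\omega_1\,d\tau.$$

*Proof:* For the log-modulus of a scalar function, this is Hirschman's form of the three-lines theorem [17]. Apply it to $a^H(\wedge^iY(z))b$, where $a,b$ are top singular vectors of $\wedge^iY(\theta)$, and combine over $i$. ∎

**Lemma 3.** Let $V_0=\sum_i\sigma_ia_ib_i^H$ be a singular value decomposition, with $x_i=0$ whenever $\sigma_i=0$. For Hermitian $S_1,S_2$,
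$$\mathcal N(e^{S_1}V_0e^{S_2})\ge\mathcal N(V_0)+2\sum_ix_i\,(a_i^HS_1a_i+b_i^HS_2b_i).$$

*Proof:* Fix $i$ with $\sigma_i>0$. The function $t\mapsto\ln\|\wedge^i(e^{tS_1}V_0e^{tS_2})\|_2$ is convex by the three-lines theorem. It dominates
$$\ln\big|\det\big([a_1,\dots,a_i]^He^{tS_1}V_0e^{tS_2}[b_1,\dots,b_i]\big)\big|,$$
with equality at $t=0$. The derivative of the latter at $0$ is $\sum_{l\le i}(a_l^HS_1a_l+b_l^HS_2b_l)$, so this number is a subgradient of the former. Evaluate at $t=1$ and combine over $i$. ∎

**Lemma 4.** Let $H$ be the dilation of a zero-mean circularly symmetric Gaussian matrix with arbitrarily correlated entries. Suppose $\mathbb E H^2=R=\operatorname{diag}(d_r)\succ0$, and put $p_{rc}=\mathbb E|H_{rc}|^2$. Let $u,\beta$ be positive diagonal matrices whose entries $u_r,\beta_r$ are nondecreasing functions of $d_r$. Then $V=u^{1/2}Hu^{1/2}/\sqrt2$ satisfies
$$\mathbb E\operatorname{tr}(\beta V^4)\le\tfrac14\sum_{r,c}p_{rc}\,\beta_ru_r^2u_c^2\,(d_r+d_c).$$

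*Proof:* Let $\mathcal T(S)=\mathbb E\{HSH\}$ and $\Sigma=\mathbb EV^2=\frac12u^{1/2}\mathcal T(u)u^{1/2}$. In Wick's formula the crossing pairing vanishes by circular symmetry, so
$$\mathbb EV^4=\Sigma^2+\mathbb E\{V\Sigma V\}.$$

For the first term,
$$4\operatorname{tr}(\beta\Sigma^2)=\sum_{r,r'}\beta_ru_ru_{r'}|\mathcal T(u)_{rr'}|^2\le\sum_r\beta_ru_r^2d_r\sum_{r'}\frac{|\mathcal T(u)_{rr'}|^2}{d_{r'}}.$$
To see this, pair $(r,r')$ with $(r',r)$, assume $d_r\ge d_{r'}$, and use $\beta_r+\beta_{r'}\le\beta_ry+\beta_{r'}/y$ with $y=u_rd_r/(u_{r'}d_{r'})\ge1$. Expanding $\mathbb E\{ZZ^H\}\succeq0$ for $Z=Hu-\mathcal T(u)R^{-1}H$ gives $\mathcal T(u)R^{-1}\mathcal T(u)\preceq\mathcal T(u^2)$. Hence the inner sum is at most $\sum_cp_{rc}u_c^2$.

For the second term, let $\Pi_r$ project onto coordinate $r$. The numbers $m_{rr'}=\operatorname{tr}(u\mathcal T(\Pi_r)u\mathcal T(\Pi_{r'}))$ are nonnegative and symmetric in $r,r'$. Since $(\beta_ru_r-\beta_{r'}u_{r'})(u_r-u_{r'})\ge0$,
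$$4\,\mathbb E\operatorname{tr}(\beta V\Sigma V)=\sum_{r,r'}m_{rr'}\beta_ru_ru_{r'}\le\sum_{r,r'}m_{rr'}\beta_ru_r^2=\sum_{r,c}p_{rc}\beta_ru_r^2u_c^2d_c.$$
Adding the two bounds proves the lemma. ∎

### B. Proof of Lemma 1

(a) The objective in (4) tends to infinity as an eigenvalue of $D$ tends to $0$ or $\infty$. A minimizer therefore exists, and stationarity gives $D^{-1}=D+\eta_X(D)$. Equivalently,
$$D^{1/2}\eta_X(D)D^{1/2}=I-D^2.\tag{7}$$
This implies $D\preceq I$. Since $\mathcal E_A(X,D)=\frac12\operatorname{tr}(D\eta_X(D))$, it also gives the formula for $\mathcal E_A$ and the identity $F_A=-\ln\det D$.

For uniqueness, let $D_1,D_2$ be solutions. Let $\lambda\ge1$ be the least number with $D_1\preceq\lambda D_2$ and $D_2\preceq\lambda D_1$. By symmetry, assume the first inequality is tight. Then
$$\lambda D_1^{-1}-D_2^{-1}=(\lambda D_1-D_2)+\eta_X(\lambda D_1-D_2)$$
has a null vector $v\ne0$. Both summands are positive semidefinite, so $D_2v=\lambda D_1v$ as well. Thus $\|v\|^2=(D_2v)^HD_2^{-1}v=\lambda^2\|v\|^2$, and $\lambda=1$.

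The map $\mathcal T'(S)=D^{1/2}(\mathrm{id}+\eta_X)(D^{1/2}SD^{1/2})D^{1/2}$ is unital and self-adjoint, hence trace preserving. Operator concavity of the logarithm gives $\operatorname{tr}\ln\mathcal T'(S)\ge\operatorname{tr}\ln S$, with equality at $S=I$. Therefore $1=\operatorname{cap}(\mathcal T')=(\det D)^2\operatorname{cap}(\mathrm{id}+\eta_X)$.

(b) $F_A$ is a minimum of affine functions, so it is concave. The bounds $I\preceq D^{-1}\preceq I+\eta_X(I)$ and uniqueness show that $D_A(X)$ is continuous in $(A,X)$. For $X_s=X+s(X'-X)$,
$$\mathcal E_A(X'-X,D_A(X_s))\le\frac{F_A(X_s)-F_A(X)}{s}\le\mathcal E_A(X'-X,D_A(X)).$$
Both $F_A$ and these bounds are dominated by a multiple of $\sum_n\|A_n\|_F^2$. Dominated convergence gives the claim.

(c) For $X=\phi\phi^H$, let $\widehat U$ be the dilation of $U(\phi)$. Then $D=(I+\widehat U^2)^{-1/2}$ solves the equation in (a), and $-\ln\det D=f(U(\phi))$. ∎

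### C. Proof of Theorem 1

We interpolate between the rounded channel and a Gaussian channel. This reduces the theorem to second and fourth Gaussian moments and two scalar inequalities, which we prove first.

Put $q=1/(1-\theta)=5/2$. Define
$$x(s)=\begin{cases}s-s^2/4,&0\le s\le2,\\1,&s\ge2,\end{cases}$$
$$\Psi(s)=qx\ln\frac sx+(q-1)x-(1-x)\ln(1-x),$$
where $x=x(s)$ and $\Psi(0)=0$. For $\delta\in(0,1]$, define the following functions of $\delta$:
$$d=1-\delta^2,\qquad\ell=-2\ln\delta,\qquad w=\frac2{1+\delta},\qquad\Lambda=\ell-q\ln w,$$
$$\beta=\frac12+\frac12\sum_{i\ge3}\frac{(1-\delta)^{i-2}}i,\qquad\alpha=\frac qw+2\beta wd.$$
The series of $\ln\delta$ gives $\beta w^2d^2=\ell-d$. Both $w$ and $\beta$ increase with $d$, and
$$\frac12\le\beta\le\frac{1+2\delta}{6\delta}.\tag{8}$$

**Lemma 5.**

(a) For $\delta\in(0,1)$ and $s\ge0$, we have $\Psi(s)+\Lambda x(s)\ge\alpha s-\beta s^2$.

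(b) For $\delta_r,\delta_c\in(0,1)$, let subscripts indicate the argument, and set
$$S_{rc}=\alpha_r\sqrt{w_rw_c}-\beta_rw_rw_c\frac{d_r+d_c}2-\Big(q-1+\frac{\ell_r}{d_r}\Big).$$
Then $S_{rc}+S_{cr}\ge-3/20$.

*Proof:* (a) Let $\Upsilon(s)$ be the left side minus the right side, and put $s_0=wd=2(1-\delta)$. Then $x(s_0)=d$. At $s_0$, both sides have the value $\ell+(q-1)d$ and the slope $q/w$. Thus $\Upsilon$ has a zero at $0$ and a double zero at $s_0$.

For $0<s<2$, put $t=1-s/2$, so that $x=1-t^2$ and $s/x=2/(1+t)$. Differentiation gives
$$\Upsilon'''(s)=\frac1{4t}\Big[2-q\Big(1-\frac1{(1+t)^2}\Big)\Big]\ge\frac{2-3q/4}{4t}>0.$$
By the interpolation remainder formula, $\Upsilon(s)=s(s-s_0)^2\Upsilon'''(s')/6\ge0$ on $[0,2]$, for some $s'\in(0,2)$.

The derivative $\Upsilon'$ is convex on $(0,2)$ and vanishes at $s_0$ and at a point of $(0,s_0)$. It is continuous at $2$, so $\Upsilon'(2)\ge0$. For $s>2$, we have $\Upsilon''=2\beta-q/s^2>0$. Hence $\Upsilon\ge0$ there too.

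(b) Assume $\delta_r\le\delta_c=:\delta$ and put $y=\sqrt{w_c/w_r}\le1$. Using $q-1+\ell/d=q+\beta w^2d$, we obtain
$$S_{rc}=q(y-1)+\beta_rw_rw_c\Big[\frac{d_r-d_c}2-d_r(y^{-1}-1)^2\Big],$$
$$S_{cr}=q(y^{-1}-1)+\beta_cw_rw_c\Big[\frac{d_c-d_r}2-d_c(y-1)^2\Big].$$
We have $y^{-1}-1\le(\delta-\delta_r)/2$ and $d_r-d_c\ge(\delta-\delta_r)^2$. The first bracket is therefore nonnegative, and we may replace $\beta_r$ by the smaller $\beta_c$. This gives
$$S_{rc}+S_{cr}\ge\frac{(1-y)^2}y\Big[q-\beta_cw_rw_c\Big(\frac{d_r}y+d_cy\Big)\Big].$$

The prefactor lies in $[0,\delta^2/4]$. Also $w_r\le2$, $w_cd_r/y\le2$ and $w_cd_cy\le2(1-\delta)$. By (8) and $q\ge2$, the last bracket is at least
$$2-\frac{4(2-\delta)(1+2\delta)}{6\delta}=-\frac{4(1-\delta^2)}{3\delta}.$$
Hence $S_{rc}+S_{cr}\ge-\delta(1-\delta^2)/3\ge-2/(9\sqrt3)>-3/20$. ∎

Now fix $X$ and a state $A$, and let $D=\operatorname{diag}(P,Q)=D_A(X)$.

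*Step 1: Interpolation.* Almost surely, every $\xi_n$ is nonzero. Define
$$\zeta_n(z)=\frac{\xi_n}{|\xi_n|}\Big(\frac{|\xi_n|}{\sqrt2}\Big)^{z/\theta},\qquad Y(z)=P^{z/2}U(\zeta(z))Q^{z/2}.$$
Then $\zeta(\theta)=\xi/\sqrt2$. The vector $\zeta(j\tau)$ equals $\psi$ up to a common phase, so $f(Y(j\tau))=f(U(\psi))$.

For $x\in[0,1]$ and $v\ge0$, concavity of the logarithm gives
$$x\ln(v/x)-(1-x)\ln(1-x)\le\ln(1+v),\qquad x\ln(v/x)+x\le v.$$
Multiply Lemma 2 by $q$. Use the first inequality on $\operatorname{Re}z=0$ and the second on $\operatorname{Re}z=1$. For any nonincreasing weights $x_i\in[0,1]$, which may depend on $\xi$, this yields
$$\begin{aligned}&\sum_i\Big[qx_i\ln\frac{\sigma_i^2(Y(\theta))}{x_i}+(q-1)x_i-(1-x_i)\ln(1-x_i)\Big]\\&\qquad\le\mathbb E_\tau f(U(\psi))+(q-1)\int\|Y(1+j\tau)\|_F^2\,\omega_1\,d\tau.\end{aligned}\tag{9}$$

For every $n$ and $\tau$,
$$\mathbb E_\xi|\zeta_n(1+j\tau)|^2=\kappa:=2^{-5/3}\Gamma(8/3)=0.4739\ldots<\tfrac{19}{40}.$$
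Hence the matrix
$$X^\sharp=\kappa^{-1}\int\mathbb E_\xi\{\zeta(1+j\tau)\zeta(1+j\tau)^H\}\,\omega_1\,d\tau$$
belongs to $\mathcal X$ and does not depend on $A$. The mean of the last term in (9) is
$$\tfrac32\kappa\,\mathcal E_A(X^\sharp,D)\le\tfrac{57}{80}\,\mathcal E_A(X^\sharp,D).\tag{10}$$

*Step 2: Choice of the weights.* Apply the functions of $\delta$ to $P$, $Q$ and $D$ through their eigenvalues. Let
$$V_0=\tfrac1{\sqrt2}\,w(P)^{1/4}P^{1/2}U(\xi)Q^{1/2}w(Q)^{1/4},$$
and let $V$ be its dilation. Then
$$Y(\theta)=e^{\Lambda(P)/(4q)}V_0\,e^{\Lambda(Q)/(4q)}.$$
Choose $x_i=x(\sigma_i^2(V_0))$. By Lemma 3, the left side of (9) is at least
$$\tfrac12\operatorname{tr}\big[\Psi(V^2)+\Lambda(D)\,x(V^2)\big].\tag{11}$$

*Step 3: Gaussian moments.* Work in eigenbases of $P$ and $Q$, and let $\delta_r$ be the eigenvalues of $D$. Let $H$ be the dilation of $P^{1/2}U(\xi)Q^{1/2}$. By (7), $\mathbb E_\xi H^2=\operatorname{diag}(d_r)$. If $\delta_r=1$, then row and column $r$ of $H$ vanish and contribute nothing, so we delete them. The numbers $p_{rc}=\mathbb E_\xi|H_{rc}|^2$ are symmetric, and $\sum_cp_{rc}=d_r$.

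Apply Lemma 5(a) with $\delta=\delta_r$ to the matrix $V^2$, take the $r$-th diagonal entry, and sum over $r$. This shows that (11) is at least $\frac12\operatorname{tr}[\alpha(D)V^2-\beta(D)V^4]$. By Lemma 4 with $u=w(D)^{1/2}$, the mean of this quantity is at least
$$\frac14\sum_{r,c}p_{rc}\Big[S_{rc}+q-1+\frac{\ell_r}{d_r}\Big].$$
By Lemma 5(b), the symmetry of $p_{rc}$ and Lemma 1(a), this is at least
$$\frac14\sum_r\Big[\ell_r+\Big(\frac32-\frac3{40}\Big)d_r\Big]=\frac12F_A(X)+\frac{57}{80}\mathcal E_A(X,D).$$

Combining with (9) and (10), we obtain
$$\mathbb E_{\xi,\tau}f(U(\psi))\ge\tfrac12F_A(X)-\tfrac{57}{80}\,\mathcal E_A(X^\sharp-X,D_A(X)).$$
Average over $A$ and use the definition of $\Delta(X)$, together with $57/80<3/4$. ∎

### D. Proofs of Theorem 2 and Corollary 1

We prove the ratio $1/2-O(\epsilon)$, which suffices after rescaling $\epsilon$. The case of an identically zero channel is trivial.

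*Finite lists.* For each state, some $\phi$ has $\|U(\phi)\|_F^2\ge\sum_n\|A_n\|_F^2$, by averaging over independent uniform phases. Since $f(U)\ge\ln(1+\|U\|_F^2)$, we can compute a rational $c_0$ with $2^{-\mathrm{poly}}\le c_0\le C^\star$.

Put $\gamma=\epsilon c_0/(N+1)$. Let $X_\gamma$ maximize $G(X)=F(X)+\gamma\ln\det X$ on $\mathcal X$. Optimality gives, for all $X'\in\mathcal X$,
$$\mathbb E\{\mathcal E_A(X'-X_\gamma,D_A(X_\gamma))\}+\gamma\operatorname{tr}(X_\gamma^{-1}X')\le\gamma(N+1).\tag{12}$$
Hence $\Delta(X_\gamma)\le\epsilon C^\star$. By Theorem 1, rounding $X_\gamma$ attains $(1/2-5\epsilon/4)C^\star$.

Taking $X'=I$ in (12) and using Lemma 1(a) gives $\operatorname{tr}X_\gamma^{-1}\le N+1+(M+K)/(2\gamma)$. We may therefore restrict to $X\succeq2^{-\mathrm{poly}}I$, where $G$ is concave and $2^{\mathrm{poly}}$-Lipschitz.

By [18, Theorem M1], the log-capacity of a map $S\mapsto\sum_iB_iSB_i^H$, with rational complex $B_i$ and positive capacity, is computable to accuracy $2^{-b}$ in time polynomial in $b$ and the input length. A rational $X$ is a sum of polynomially many terms $vv^H$ with rational $v$: take an $LDL^H$ factorization and write each pivot as a sum of rational squares using binary expansion. Then $\mathrm{id}+\eta_X$ has the required form, with the matrices $I$, $\begin{bmatrix}0&U(v)\\0&0\end{bmatrix}$ and the adjoints of the latter.

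Thus $G$ can be evaluated in polynomial time. The ellipsoid method [19, Sec. 4.3] finds $X\in\mathcal X$ with $G(X)\ge G(X_\gamma)-\gamma\epsilon^2$. Concavity of $F$ and (12) imply
$$\operatorname{tr}(X_\gamma^{-1}X)-(N+1)-\ln\det(X_\gamma^{-1}X)\le\epsilon^2.$$
The left side is the relative entropy of $\mathcal{CN}(0,X)$ with respect to $\mathcal{CN}(0,X_\gamma)$. By Pinsker's inequality, rounding $X$ instead of $X_\gamma$ loses at most $\epsilon C^\star$. Polynomially many bits of precision suffice in (6), since $C$ is $2^{\mathrm{poly}}$-Lipschitz.

*Correlated Rayleigh fading.* Put $\Omega=\sum_n\|A_n\|_F^2$ and $\bar\Omega=\mathbb E\Omega$. Every entry $a$ of $A_n$ or of $U(\phi)$ satisfies $\mathbb E|a|^4\le4(\mathbb E|a|^2)^2$, by conditioning on $z_k$ (see also [1, Lemma 1]). Minkowski's inequality then gives $\mathbb E\Omega^2\le4\bar\Omega^2$.

For some $\phi,m,k$, we have $\mathbb E|u_{mk}|^2\ge\bar\Omega/(MK)$. The Paley–Zygmund inequality yields
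$$C^\star\ge\frac1{16}\ln\Big(1+\frac{\bar\Omega}{2MK}\Big).$$
Consequently, for all $\phi$,
$$f(U(\phi))\le K\ln(1+(N+1)\Omega)\le BC^\star,$$
where $B=16K\big(1+2MK(N+1)\Omega/\bar\Omega\big)$ has $\mathbb EB^2\le\mathrm{poly}$.

Replace every state with $B>\mathbb EB^2/\epsilon$ by zero. This changes $C(\phi)$ by at most $\epsilon C^\star$. On the remaining states, $f(U(\phi))$ is at most $\mathrm{poly}\cdot C^\star$ and is $2^{\mathrm{poly}}$-Lipschitz in $\phi$. Apply Hoeffding's inequality on a net of $\mathbb T^{N+1}$ of size $2^{\mathrm{poly}}$. With probability at least $1-\epsilon$, polynomially many samples, rounded to rationals, approximate $C$ uniformly within $O(\epsilon)C^\star$. Running the previous algorithm on the samples proves Theorem 2. ∎

*Corollary 1.* Order the weights as $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$, with $\mu_1=1$. The region $\mathcal C(\phi)$ is a polymatroid [20]. Its maximum weighted sum rate is $\sum_k(\mu_k-\mu_{k+1})C_k(\phi)$, where $C_k$ is the sum capacity of users $1,\dots,k$.

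This equals (3) for the law that erases all columns after the $k$-th with probability $\mu_k-\mu_{k+1}$. Theorem 1 and the finite-list algorithm therefore apply. In the model (1), sample each $C_k$ with accuracy $\epsilon/K$. Finally, a closed, convex, down-closed rate region is determined by its maximum weighted sum rates, which gives the statement on $\frac12\mathcal C^\star$. ∎

### E. Proof of Theorem 3

We use Smooth Label Cover [21], as stated in [8, Sec. 2]. An instance is a regular graph with a map $\pi_{ev}$ from the labels $\{1,\dots,L\}$ to a common finite set, for each edge $e$ and endpoint $v$. A labeling satisfies an edge if the labels of its endpoints have the same image.

For all $\zeta,\gamma>0$, there are constants $L=L(\zeta,\gamma)$ and $t=t(\zeta)$ for which it is NP-hard to distinguish fully satisfiable instances from those in which every labeling satisfies less than a fraction $\zeta$ of the edges. The instances have three further properties:

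- Two distinct labels of $v$ collide under $\pi_{ev}$ for at most a fraction $\gamma$ of the edges at $v$.
- Every fiber of $\pi_{ev}$ has at most $t$ labels.
- Any fraction $s$ of the vertices spans at least a fraction $s^2/2$ of the edges.

The next lemma is essentially the decoding argument of [8], [21]. The *polydisc* is $\{y:|y_l|\le1\text{ for all }l\}$, and $\operatorname{avg}_v$ is the average over vertices.

**Lemma 6.** For every $\nu\in(0,1)$, there is a constant $L$ for which the following problem is NP-hard. The input is a rational linear contraction $y\in\mathbb C^J\mapsto(a_v(y))_v$, with $a_v\in\mathbb C^L$ and $\operatorname{avg}_v\|a_v\|^2\le1$ on the polydisc. One must distinguish:

- *Yes:* for some $y\in\{\pm1\}^J$, every $a_v(y)$ is a standard basis vector.
- *No:* $\operatorname{avg}_v\|a_v(y)\|_\infty\le\nu$ on the polydisc.

*Proof:* Let $W$ be a Hadamard matrix of order $L'\ge L$. Give each vertex a block $y_v\in\mathbb C^{L'}$, and let $a_v'$ consist of the first $L$ entries of $Wy_v/L'$. Let $(a_v)$ be the orthogonal projection of $(a_v')$ onto the subspace defined by
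$$\sum_{i\in\pi_{ev}^{-1}(k)}a_v(i)=\sum_{i\in\pi_{ev'}^{-1}(k)}a_{v'}(i)\qquad\text{for all }e=(v,v')\text{ and all }k.$$
The norm bounds are immediate. Given a satisfying labeling, take $y_v$ to be the row of $W$ indexed by the label of $v$. The resulting basis vectors already lie in the subspace.

Now suppose $\operatorname{avg}_v\|a_v\|_\infty>\nu$, and put $b=\nu/4$. Call $v$ *good* if $\|a_v\|_\infty\ge b$ and $\|a_v\|\le1/b$. The other vertices contribute at most $2b$ to the average. Thus at least a fraction $2b^2$ of the vertices are good, and they span at least a fraction $2b^4$ of the edges.

A good vertex has at most $16t^2/b^4$ labels with $|a_v(i)|\ge b/(4t)$. Take $\gamma=b^{12}/(256t^4)$. Then at most a fraction $b^4$ of the edges have a collision between two such labels at a good endpoint.

Consider any remaining edge between good vertices $v,v'$. The fiber of a label with $|a_v(i)|\ge b$ has a sum of modulus at least $3b/4$. The matching fiber at $v'$ must then contain a label with $|a_{v'}(i')|\ge b/2$. Label each good vertex uniformly among its at most $4/b^4$ labels with $|a_v(i)|\ge b/2$. On average this satisfies at least a fraction $b^{12}/16$ of the edges. Choosing $\zeta=b^{12}/16$, and then $t$ and $\gamma$, completes the proof. ∎

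Each RIS element contributes a matrix of rank one. The next lemma shows that this is no real restriction.

**Lemma 7.** Let $\mathcal A(y)=\sum_{l=1}^Jy_lB_l$ have rational complex coefficients with $\|B_l\|_2\le\sqrt2$, and let $T\ge1$ be an integer. In time polynomial in $T$ and the input length, one can construct a known channel (2) without direct links such that:

- for each $y\in\{\pm1\}^J$, some $\phi\in\{\pm1\}^N$ gives $U(\phi)=\mathcal A(y)\otimes I_T$;
- for each $\phi$ in the polydisc, some $y$ in the polydisc gives $\|U(\phi)-\mathcal A(y)\otimes I_T\|_F\le2J$.

*Proof:* Let $K$ be the number of columns of $B_l\otimes I_T$. Let $\mathcal V$ be a list of $O(K^2)$ vectors in $\{\pm1\}^K$ whose coordinates are unbiased and four-wise independent under the uniform distribution on the list. Such a list is constructible in polynomial time [22].

Use one RIS element for each pair $(l,v)$ with $v\in\mathcal V$, and give it the matrix $|\mathcal V|^{-1}(B_l\otimes I_T)vv^T$. This has the form required in (2). Put $y_l=|\mathcal V|^{-1}\sum_v\phi_{l,v}$. Then
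$$|\mathcal V|^{-1}\sum_v\phi_{l,v}\,vv^T=y_lI+\Xi_l,$$
where $\Xi_l$ has zero diagonal.

The functions $v_av_b$ with $a<b$ are orthonormal and have mean zero. Bessel's inequality gives $\|\Xi_l\|_F^2\le2$, and $\Xi_l=0$ if $\phi_{l,v}$ is constant in $v$. Both claims follow from $U(\phi)=\mathcal A(y)\otimes I_T+\sum_l(B_l\otimes I_T)\Xi_l$. ∎

We now prove the theorem, assuming $\nu<1$ without loss of generality. As in [8], let $\Gamma_1,\dots,\Gamma_L$ be anticommuting Hermitian unitary matrices built from Pauli matrices. For $Z(a)=\sum_ia_i\Gamma_i$,
$$Z^2=\Big(\sum_ia_i^2\Big)I,\qquad ZZ^H+Z^HZ=2\|a\|^2I.$$
It follows that
$$(I+\rho ZZ^H)(I+\rho Z^HZ)=\Big(1+2\rho\|a\|^2+\rho^2\Big|\sum_ia_i^2\Big|^2\Big)I.\tag{13}$$

Let $\mathcal A(y)$ be the direct sum of the matrices $Z(s\circ a_v(y))$ over all vertices $v$ and all $s\in\{1,j\}^L$, where $\circ$ is the entrywise product. Its coefficients have spectral norm at most $\sqrt2$, and its size is polynomial because $L$ is constant. In the Yes case, $\mathcal A(y)$ is unitary.

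The average of $|\sum_is_i^2a_i^2|^2$ over $s$ is $\sum_i|a_i|^4\le\|a\|_\infty^2\|a\|^2$. Take determinants in (13) and apply Jensen's inequality. In the No case, $f(\sqrt\rho\,\mathcal A(y))$ divided by the order of $\mathcal A$ is at most
$$\tfrac12\operatorname{avg}_v\ln\Big[(1+2\rho\|a_v\|^2)\big(1+\tfrac12\rho\|a_v\|_\infty^2\big)\Big]\le\tfrac12\ln(1+2\rho)+\nu\sqrt\rho,$$
where we used $\ln(1+\sigma^2)\le\sigma$.

Apply Lemma 7 with $T=\lceil4J^2/\nu^2\rceil$. The function $\ln(1+\sigma^2)$ is 1-Lipschitz. By Mirsky's inequality, the embedding error changes $f$ by at most $2J\sqrt{\rho K}\le K\nu\sqrt\rho$. This proves the first assertion.

For the model (1), let $\bar h_m,\bar z_k,\bar U$ be the channels just constructed. Take $R_m=\bar h_m\bar h_m^H$ and $\widetilde R_k=\rho\,\bar z_k\bar z_k^H$. Then $U=\sqrt\rho\,G_1\bar UG_2$, where $G_1,G_2$ are diagonal with independent $\mathcal{CN}(0,1)$ entries. Two applications of Jensen's inequality give $C(\phi)\le f(\sqrt\rho\,\bar U(\phi))$. In the Yes case,
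$$C^\star\ge\mathbb E\ln|\det U|^2\ge K(\ln\rho-2).$$
The same lower bound holds for the known channel $\sqrt\rho\,\bar U$.

Given $\epsilon$ and a power factor $\lambda\ge1$, choose $\rho$ large and then $\nu$ small, so that
$$\tfrac12\ln(1+2\lambda\rho)+2\nu\sqrt{\lambda\rho}<\tfrac{1+\epsilon}2(\ln\rho-2).$$
This proves the hardness of approximating $C^\star$. A design with the stated guarantee would also separate the two cases, by evaluating $f(\sqrt{\lambda\rho}\,\bar U(\phi))$ at its output. This value is polynomially bounded, so polynomially many repetitions give a test with one-sided error. ∎

### F. Proof of Theorem 4

(a), (b) Put $\bar p=\rho_d/K$. Expanding the determinant in principal minors gives
$$f(U\operatorname{diag}(p)^{1/2})\le f(\sqrt{\bar p}\,U)+\sum_k\ln^+(p_k/\bar p)\le f(\sqrt{\bar p}\,U)+K/e.$$
Thus $C\le C_d\le C+K/e$, where $C$ is the uplink capacity at power $\bar p$. Part (a) follows from Theorem 2. Part (b) follows from the instances of Appendix E, with $\rho$ large in terms of $c$ and $\epsilon$.

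(c) Let $\mathcal A(y)$ be block diagonal, with the $1\times L$ blocks $a_v(y)^T$ from Lemma 6. Apply Lemma 7 and set $\rho_d=M$. For the model (1), introduce $G_1,G_2$ as in Appendix E.

In the Yes case, each AP reaches its own user without interference. With unit power per AP, the sum rate is at least $M\,\mathbb E\ln(1+|\chi\chi'|^2)$ in both models, where $\chi,\chi'$ are as in Section V.

In the No case, write $U=U_1+\Xi$, where $U_1$ comes from $\mathcal A(y)\otimes I_T$ and $\mathbb E\|\Xi\|_F^2\le4J^2$. The rows of $U_1$ have disjoint supports. Let $b_m$ be the largest modulus in row $m$, and let $P_m$ be the total power on its support. Subadditivity of $\ln\det(I+\cdot)$ and Hadamard's inequality give
$$f(U\operatorname{diag}(p)^{1/2})\le\sum_m\ln(1+2b_m^2P_m)+\sum_k\ln(1+2p_k\|\Xi_k\|^2),$$
where $\Xi_k$ is column $k$ of $\Xi$.

For any $\lambda>0$, we have $\ln(1+xp)\le\lambda p+\ln^+(x/\lambda)$ and $\ln^+x\le\min(x,\sqrt x)$. If row $m$ belongs to vertex $v$, then in both models
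$$\mathbb Eb_m\le\Big(2\sum_i|a_v(i)|^4\Big)^{1/4}\le2^{1/4}\sqrt{\|a_v\|_\infty\|a_v\|}.$$
By the Cauchy–Schwarz inequality, the average of this bound is at most $2^{1/4}\sqrt\nu$. Therefore
$$\frac{C_d^\star}M\le2\lambda+2\sqrt{\nu/\lambda}+\frac{8J^2}{\lambda M}.$$

Taking $\nu=\lambda^3$ and $T=\lceil8J^2/\lambda^2\rceil$ makes this at most $5\lambda$, and $\lambda$ is an arbitrarily small constant. The Yes scheme obeys unit per-AP constraints, and such constraints can only reduce the capacity in the No case. ∎
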